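\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{say}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\title{Smooth triple covers of $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

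\begin{document}

\begin{abstract}
We classify the smooth triple covers of $\PP^3$ whose canonical divisor is not nef and big. They fall into fourteen types, nine with split and five with indecomposable Tschirnhausen bundle, and every type occurs. In particular, a smooth triple cover of $\PP^3$ is a minimal threefold of general type as soon as its branch divisor has degree greater than $24$, and this bound is sharp.

As an application we determine the triple covers of $\PP^3$ which are scrolls over a surface, a case left open by Lanteri and Novelli. Apart from $\PP^1\times\PP^2$, they are scrolls over K3 surfaces of degree $6$.
\end{abstract}

\maketitle

\section{Introduction}

Covers of low degree of a projective space are among the basic examples of polarized manifolds. Double covers are described by their branch divisor. For smooth triple covers of $\PP^n$ the picture depends on $n$. If $n\geq 4$, each of them is a hypersurface in the total space of a line bundle, by Lazarsfeld \cite{La80} and Fujita \cite{Fu88}. This fails for $n=2$ and $n=3$, and the classification in these two dimensions is recorded as an open problem in \cite[(10.9.1), (10.11)]{Fu90}. Triple planes have a large literature, see e.g.\ \cite{Mi85, FPV19, CM25}. Much less is known about smooth triple covers of $\PP^3$, which we call \emph{triple solids}.

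The closest work is that of Lanteri and Novelli \cite{LN23}, who study the triple solids which are scrolls. They settle the case of scrolls over a curve. For scrolls over a surface they prove that the solid is $\PP^1\times\PP^2$ under extra hypotheses, for instance if it is Fano or if the base is $\PP^2$. They point out that the same conclusion had been asserted in general by Ballico, without proof \cite[Remark 4.2]{LN23}, and they leave the general case open.

Here we solve Fujita's problem for $n=3$, in the sense that we find all the triple solids which are not minimal of general type. No finite list can include the minimal ones of general type, since every rank $2$ bundle on $\PP^3$ gives rise to triple solids after a large twist (see Lemma \ref{lem:existence}).

\medskip

Section \ref{sec:general} contains the general facts which we need. A triple solid $f\colon X\to\PP^3$ determines a rank $2$ vector bundle $\EE$, its \emph{Tschirnhausen bundle}, by
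$$f_*\oo_X=\oo_{\PP^3}\oplus\EE^{\vee}.$$
We write $c=c_1(\EE)$ and $e=c_2(\EE)$. The branch divisor has degree $2c$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f\colon X\to\PP^3$ be a triple solid. Then $K_X$ fails to be nef and big if and only if one of the following holds.

\smallskip
$\bullet$ $\EE\simeq\oo(a)\oplus\oo(b)$, with $(a,b)$ in the table
$$
\begin{array}{|c|c|l|}
\hline
(a,b)&\kappa(X)&X\\ \hline
(1,1)&-\infty&\PP^1\times\PP^2\\
(1,2)&-\infty&\mbox{a cubic in }\PP^4\\
(2,2)&-\infty&\mbox{a fibration in quadric surfaces over }\PP^1\\
(2,3)&-\infty&\mbox{a quartic in }\PP^4\mbox{ blown up at a point}\\
(3,3)&-\infty&\mbox{a fibration in cubic surfaces over }\PP^1\\
(2,4)&0&\mbox{a sextic in }\PP(1,1,1,1,2)\\
(3,4)&0&\mbox{a quintic in }\PP^4\mbox{ blown up at a double point}\\
(4,4)&1&\mbox{a fibration in quartic surfaces over }\PP^1\\
(3,5)&3&\mbox{a septic in }\PP(1,1,1,1,2)\mbox{ blown up at the vertex}\\ \hline
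\end{array}
$$

$\bullet$ $\EE$ is indecomposable, with $(c,e)$ in the table
$$
\begin{array}{|c|c|l|}
\hline
(c,e)&\kappa(X)&X\\ \hline
(6,10)&-\infty&\mbox{a scroll over a K3 surface of degree }6\\
(8,17)&-\infty&\mbox{rational}\\
(10,28)&-\infty&h^2(X,\oo_X)=1\\
(10,27)&1&\mbox{a minimal threefold blown up along a rational curve}\\
(12,40)&2&\mbox{minimal}\\ \hline
\end{array}
$$
All fourteen types occur.
\end{theorem}

\begin{corollary}
A triple solid whose branch divisor has degree greater than $24$ is a minimal threefold of general type. This is false in degree $24$.
\end{corollary}

The split case is elementary and is treated in Section \ref{sec:split}.

The non split case occupies Section \ref{sec:nonsplit}. We use two tools. The first is an inequality between $c$ and $e$, which comes from the Gauss map of the branch surface (Proposition \ref{prop:gauss}). The second is Mori's classification of extremal contractions \cite{Mo82}. The main point is to control the contraction of a ruled surface $D\subset X$ onto a curve. Since $X$ lies in the fourfold $\PP(\EE)$, the surface $D$ satisfies a self-intersection formula, like the classical one for surfaces in $\PP^4$ (compare \cite{EP89}). Together with the value of $c_2(X)$ on $D$, this leaves very few possibilities.

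In Section \ref{sec:examples} we construct the five non split types. The examples of type $(10,28)$ are families of twisted cubics parametrized by a K3 surface of genus $12$. We then answer the question left open in \cite{LN23}.

\begin{theorem}\label{thm:scrolls}
Let $X$ be a triple solid which is the projectivization of a rank $2$ vector bundle on a smooth surface. Then either $X\simeq\PP^1\times\PP^2$, or $X$ is the universal line over a K3 surface $S\subset\Gr(2,4)$, where $S$ contains no lines and is cut out by a cubic on a smooth hyperplane section of $\Gr(2,4)$. Both cases occur.
\end{theorem}

The surfaces $S$ are classical congruences of lines of bidegree $(3,3)$. They show that $\PP^1\times\PP^2$ is not the only possibility.

\medskip

\textbf{Notation and conventions.} All varieties are complex. A triple solid is a finite morphism $f\colon X\to\PP^3$ of degree $3$ with $X$ smooth and connected. We write $K=K_X$, and we call $X$ \emph{minimal} if $K$ is nef. Chern classes on $\PP^3$ are identified with integers. The bundle $\PP(\EE)$ parametrizes rank one quotients. Our Tschirnhausen bundle is the dual of the one in \cite{Mi85}. Numerical equivalence is denoted by $\equiv$, and a class and its restriction to a subvariety are denoted by the same letter.

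\section{Triple covers of the projective space}\label{sec:general}

We start from the structure theorem for triple covers.

\begin{theorem}[{\cite{Mi85}, \cite[Theorems 2.1 and 3.4]{CE96}}]\label{thm:structure}
Let $f\colon X\to\PP^3$ be a triple solid with Tschirnhausen bundle $\EE$. Let $\pi\colon P=\PP(\EE)\to\PP^3$ be the projection, $\xi$ the tautological class and $H$ the pull back of a plane. Then $X$ embeds in $P$ over $\PP^3$ as a member of $|3\xi-cH|$. Thus it is defined by a section $\eta$ of $(S^3\EE)(-c)$.
\end{theorem}

By \cite[Theorem 1]{La80} we have $h^1(X,\oo_X)=0$. The Hurwitz formula for the preimage of a general line gives $c\geq2$.

\begin{say}\label{say:numerics}
It is convenient to set
$$m=\frac c2,\qquad \Delta=4e-c^2,\qquad k=\frac{\Delta}{4},\qquad \zeta=\xi-mH .$$
On $P$ we have $\zeta^2=-kH^2$, $\zeta H^3=1$ and $H^4=0$, and the classes $H^2,\zeta H$ form a basis of $H^4(P,\QQ)$. The relative tangent bundle $T_\pi$ has class $2\zeta$, and $X$ has class $N=3\zeta+mH$. Hence on $X$
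\begin{equation}\label{eq:products}
H^3=3,\qquad \zeta H^2=m,\qquad \zeta^2H=-3k,\qquad \zeta^3=-km .
\end{equation}
From $c(T_X)(1+N)=(1+H)^4(1+2\zeta)$ we get
\begin{equation}\label{eq:chern}
K\equiv\zeta+(m-4)H,\qquad c_2(X)=(m^2-4m+6-3k)H^2+4(m-1)\zeta H .
\end{equation}
For a class $A=\zeta+uH$ on $X$, the formulae \eqref{eq:products} give
\begin{equation}\label{eq:A}
\begin{gathered}
AH^2=m+3u,\quad A^2H=3u^2+2um-3k,\quad A^3=3u^2(u+m)-k(9u+m),\\
(A^2H)^2-A^3\cdot AH^2=(u^2+k)(m^2+9k).
\end{gathered}
\end{equation}
We shall also use the tautological sequence
\begin{equation}\label{eq:taut}
0\to\oo_X(cH-\xi)\to f^*\EE\to\oo_X(\xi)\to0 .
\end{equation}
\end{say}

The following existence criterion is standard, see \cite[Section 3]{CE96}.

\begin{lemma}\label{lem:existence}
Let $\EE$ be a rank $2$ bundle on $\PP^3$ with $c_1(\EE)=c$ and $H^0(\EE^\vee)=0$. A smooth member of $|3\xi-cH|$ which contains no fibre of $\pi$ is a triple solid with Tschirnhausen bundle $\EE$. Such a member exists if $(S^3\EE)(-c)$ is globally generated.
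\end{lemma}

\begin{proof}
Such a member $X$ is finite of degree $3$ over $\PP^3$, and
$$f_*\oo_X/\oo_{\PP^3}\simeq R^1\pi_*\oo_P(-X)\simeq\EE^\vee .$$
In particular $X$ is connected. If $(S^3\EE)(-c)$ is globally generated, its general section vanishes nowhere, because the rank is $4$. It defines a smooth divisor by Bertini's theorem.
\end{proof}

The smoothness of $X$ imposes an upper bound on $k$.

\begin{proposition}\label{prop:gauss}
Every triple solid satisfies
$$k\leq\frac{m(m-1)(5m-2)}{9(3m-1)} .$$
\end{proposition}

\begin{proof}
Since $X$ is smooth, the map $T_P|_X\to\oo_X(N)$ is surjective. Its restriction to $T_\pi|_X$ vanishes exactly on the ramification divisor $R$, whose class is $N-2\zeta=\zeta+mH$. Hence $\oo_R(N)$ is a quotient of $f^*T_{\PP^3}|_R$. As $T_{\PP^3}(-1)$ is globally generated, so is $\oo_R(N-H)$. By \eqref{eq:products},
$$0\leq(N-H)^2R=\big(3\zeta+(m-1)H\big)^2(\zeta+mH)=2m(m-1)(5m-2)-18k(3m-1).\qedhere$$
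\end{proof}

\section{Triple solids: the split case}\label{sec:split}

\begin{proposition}\label{prop:split}
Let $a\leq b$. The bundle $\EE=\oo(a)\oplus\oo(b)$ is the Tschirnhausen bundle of a triple solid if and only if $1\leq a\leq b\leq2a$. Theorem \ref{thm:main} holds for these triple solids.
\end{proposition}

\begin{proof}
The equation of $X$ is
\begin{equation}\label{eq:split}
g_{2a-b}\,w^3+g_a\,w^2y+g_b\,wy^2+g_{2b-a}\,y^3=0,
\end{equation}
where $g_i$ is a form of degree $i$, and $w,y$ are the fibre coordinates, of classes $\xi-aH$ and $\xi-bH$. Since $X$ is connected, $a\geq1$. Since $X$ is irreducible, $g_{2a-b}\neq0$, so $b\leq 2a$. The converse follows from Lemma \ref{lem:existence}.

Let $Y$ be the divisor $\{y=0\}$ on $X$. It is a surface of degree $2a-b$ in a copy of $\PP^3$. We have $K=\xi-4H=Y+(b-4)H$ and $K|_Y=(a-4)H$.

If $a\geq4$ then $K$ is nef, and it is big for $b\geq5$. If $b=2a$ then $Y=0$ and $K=(b-4)H$. If $a\leq3$ and $b<2a$ then $K$ is not nef. This leaves exactly the nine pairs of the first table.

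For $a=b$ the threefold $X$ is a divisor of bidegree $(3,a)$ in $\PP^1\times\PP^3$, with $K$ of bidegree $(1,a-4)$. So $\kappa(X)=-\infty$ for $a\leq3$, and $\kappa(X)=1$ for $a=4$. If $a=b=1$, the four coefficients in \eqref{eq:split} are coordinates of $\PP^3$. Then $X$ parametrizes binary cubics with a marked linear factor, so $X\simeq\PP^1\times\PP^2$.

For $a<b$ the fourfold $P$ is the blow-up of the vertex of $\PP(1,1,1,1,b-a)$, and the descriptions follow by setting $y=1$ in \eqref{eq:split}. The smooth cubic and the smooth quartic are Fano. For $(2,4)$ we have $K=0$. For $(3,4)$ the divisor $K=Y$ is exceptional. For $(3,5)$ the divisor $K=Y+H$ is big.
\end{proof}

\section{Triple solids: the non split case}\label{sec:nonsplit}

Throughout this section $X$ is a triple solid with $\EE$ indecomposable.

\subsection{The Chern classes}
We use three classical facts on rank $2$ bundles on $\PP^3$, see \cite{Ha78, OSS80}.
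\begin{itemize}
\item The product $c_1c_2$ is even.
\item A stable bundle has $4c_2-c_1^2>0$.
\item A stable bundle with $c_1=0$ and $c_2=1$ is a null correlation bundle $\NN$.
\end{itemize}

\begin{say}\label{say:section}
Let $b$ be the largest integer with $H^0(\EE(-b))\neq0$, and let $\sigma$ be a nonzero section of $\EE(-b)$. Its zero scheme $Z$ contains no surface, by the maximality of $b$. It is not empty, because $\EE$ does not split. So $Z$ is a curve, and
$$\deg Z=(b-m)^2+k .$$
The bundle $\EE$ is stable if and only if $b<m$.
\end{say}

\begin{lemma}\label{lem:unstable}
If $k\leq0$, then $c\geq15$. If $k=1$ and $c\leq10$, then $\EE\simeq\NN(m)$.
\end{lemma}

\begin{proof}
Assume that $\EE$ is not stable, and put $j=b-m\geq0$. The normal bundle of $Z$ has determinant $\oo_Z(-2j)$, so $Z$ is not a line. Thus $j^2+k\geq2$.

The surjection $\EE\to\II_Z(c-b)$ sends $\eta$ to a section of $\II_Z^3(2c-3b)$. This section is not zero, since otherwise $X$ would contain a rational section of $\pi$. Therefore $m-3j=2c-3b\geq3$.

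If $k\leq0$, then $\EE$ is not stable and $j\geq3/2$, so $m\geq15/2$. If $k=1$, then $m$ is an integer. If moreover $\EE$ is not stable, then $j\geq1$ and $m\geq6$.
\end{proof}

\begin{proposition}\label{prop:list}
If $c\leq13$, then $(c,e)$ is one of
\begin{gather*}
(6,10),\quad(8,17),\ (8,18),\quad(9,22),\quad(10,26),\ (10,27),\ (10,28),\\
(11,32),\ (11,34),\quad (12,37),\dots,(12,41),\quad(13,44),\ (13,46),\ (13,48).
\end{gather*}
If $c\geq14$, then $k<(m-4)^2$, and the numbers $K^3$, $K^2H$, $KH^2$ are positive.
\end{proposition}

\begin{proof}
For $c=2,3,\dots,13$, Proposition \ref{prop:gauss} gives respectively
$$\Delta\leq 0,\ 0,\ 1,\ 2,\ 4,\ 6,\ 8,\ 11,\ 14,\ 18,\ 21,\ 26 .$$
By Lemma \ref{lem:unstable} we have $\Delta>0$. If $c$ is even, $\Delta$ is divisible by $4$. If $c$ is odd, $e$ is even, so $\Delta$ is congruent to $7$ modulo $8$. This gives the list.

Now let $m=7+x$ with $x\geq0$. Proposition \ref{prop:gauss} implies $k<\frac5{27}m(m-1)$, and
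$$27(m-4)^2-5m(m-1)=22x^2+97x+33>0 .$$
So $k<(m-4)^2$. Apply \eqref{eq:A} with $u=m-4$. It gives $KH^2>0$, $K^2H>0$ and
$$\tfrac{27}{2}K^3>81(m-2)(m-4)^2-5m(m-1)(5m-18)=56x^3+481x^2+1004x+75 .\qedhere$$
\end{proof}

\begin{say}\label{say:null}{\it The cases $(6,10)$, $(8,17)$ and $(10,26)$.}
Here $\EE\simeq\NN(m)$ by Lemma \ref{lem:unstable}. The bundle $\NN(1)$ is globally generated, and $P$ is the universal line over a smooth hyperplane section $Q^3$ of $\Gr(2,4)$, see \cite{SW90}. The class $\Lambda=\zeta+H$ is the pull back of $\oo_{Q^3}(1)$. The images in $Q^3$ of the fibres of $\pi$ are exactly the lines of $Q^3$.

If $m=3$, then $X\in|3\Lambda|$ is the preimage of a cubic section $S$ of $Q^3$. The threefold $X$ is smooth if and only if $S$ is smooth, and then $S$ is a K3 surface of degree $6$. It is finite over $\PP^3$ if and only if $S$ contains no lines.

If $m=4$, then $X\in|3\Lambda+H|$ maps birationally onto $Q^3$, so it is rational.

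If $m=5$, then $K=\Lambda$ is nef, and $K^3=4$.
\end{say}

\begin{say}\label{say:table}
Put $\psi(t)=(K+tH)^3$. For the remaining pairs with $c\leq13$, formula \eqref{eq:A} gives the following table. By Descartes' rule each polynomial has at most one positive root $t_0$. The last column is obtained by evaluating $\psi$ at the two endpoints.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|l|c|}
\hline
(c,e)&\psi(t)&t_0\\ \hline
(8,18)&3t^3+12t^2-18t-8&1<t_0<2\\
(9,22)&3t^3+18t^2-12&2/3<t_0<1\\
(10,27)&3t^3+24t^2+21t-10&1/3<t_0<2/5\\
(10,28)&3t^3+24t^2+12t-24&2/3<t_0<1\\
(11,34)&3t^3+30t^2+36t-24&2/5<t_0<1/2\\
(12,41)&3t^3+36t^2+63t-24&2/7<t_0<1/3\\ \hline
(11,32)&3t^3+30t^2+54t+14&\mbox{none}\\
(12,40-i),\ 0\leq i\leq3&3t^3+36t^2+(72+9i)t+24i&\mbox{none}\\
(13,48-i),\ i=0,2,4&3t^3+42t^2+(102+9i)t+2+29i&\mbox{none}\\ \hline
\end{array}
$$
In particular, none of these polynomials vanishes at $2/h$ for a positive integer $h$. The same holds for $c\geq14$, by Proposition \ref{prop:list}.
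\end{say}

\subsection{The extremal contraction}\label{subsec:contraction}
In this subsection we assume that $K$ is not nef and that we are not in one of the three cases of Paragraph \ref{say:null}. In particular $m\geq4$.

Let $t>0$ be the smallest number such that
$$A=K+tH\equiv\zeta+uH,\qquad u=m-4+t>0,$$
is nef. By the cone theorem there is a $K$-negative extremal ray on which $A$ vanishes. Let $\varphi\colon X\to X'$ be its contraction. By \cite[Theorems 3.3 and 3.5]{Mo82} there are three possibilities:
\begin{itemize}
\item $\varphi$ maps some surface to a point;
\item $\varphi$ is a conic bundle over a surface;
\item $\varphi$ is the blow-up of a smooth curve in a smooth threefold.
\end{itemize}

\begin{lemma}\label{lem:blowup}
The morphism $\varphi$ is the blow-up of a smooth curve.
\end{lemma}

\begin{proof}
Suppose that an integral surface $D$ is mapped to a point. Then $\zeta|_D\equiv-uH$, and the relation $\zeta^2=-kH^2$ gives $k=-u^2$. So $\EE$ is not stable. With the notation of Paragraph \ref{say:section}, the inequality $\deg Z>0$ gives $b-m>u$. By \eqref{eq:taut}, the restriction of $f^*\EE(-b)$ to $D$ is an extension of two line bundles, with classes $\pm\zeta-(b-m)H$. Both are anti-ample. Hence $\sigma$ vanishes on the surface $f(D)$, which is absurd.

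Suppose that $\varphi$ is a conic bundle, and let $h$ be the degree of $H$ on a general fibre. Then $t=2/h$. Moreover $A$ comes from a surface, so $\psi(t)=0$. This contradicts Paragraph \ref{say:table}.
\end{proof}

Let $D$ be the exceptional divisor of $\varphi$. It is a $\PP^1$-bundle over a smooth curve of genus $g$. Let $F$ be a fibre, and put $h=HF$. Since $KF=-1$, we have $t=1/h$. We set
$$\delta=H^2D>0,\qquad \nu=AHD\geq0,\qquad s=\frac{u^2+k}{2u},$$
$$\gamma=2s(6-t-u)-2u(4-t)+6-4t .$$
The numbers $u$, $s$ and $\gamma$ depend only on $c$, $e$ and $h$.

\begin{proposition}\label{prop:relations}
The following hold.
\begin{enumerate}
\item $h$ divides $\delta$, and $\nu=s\delta$ is an integer.
\item $2g-2=\gamma\delta$.
\item $2(u-s)\delta=\big(h(c-12)+3\big)\gamma-(c-12)s$.
\item If $k>0$ and $A^3>0$, then $h\delta A^3\leq2u(m^2+9k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
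$(1)$ Write $H|_D\equiv hC_0+lF$, with $C_0$ a section and $l\in\ZZ$. Then $\delta=h(hC_0^2+2l)$. The divisor $hA=hK+H$ has degree zero on $F$, so its restriction to $D$ is numerically an integral multiple of $F$. Intersecting with $H$, we see that this multiple is $\nu F$. Finally $A^2=2uAH-(u^2+k)H^2$ and $A^2D=0$, so $\nu=s\delta$.

$(2)$ The conditions $K_DF=-2$ and $K_D^2=8-8g$ determine the class of $K_D$. Since $K|_D\equiv t(\nu F-H)$, we obtain
\begin{equation}\label{eq:D}
K_D\equiv-2tH+(t^2\delta+2g-2)F,\qquad D|_D\equiv-tH+(t^2\delta+2g-2-t\nu)F .
\end{equation}
The normal sequence of $D$ in $X$ then gives
$$c_2(X)\cdot D=4-4g-K_D\cdot D|_D=2g-2+t^2\delta-2t\nu .$$
On the other hand $\zeta HD=(s-u)\delta$. Comparing with \eqref{eq:chern}, we find
$$2g-2=\big(m^2-4m+6-3k+4(m-1)(s-u)+2ts-t^2\big)\delta .$$
After the substitutions $m=u+4-t$ and $k=2us-u^2$, the coefficient of $\delta$ becomes $\gamma$.

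$(3)$ The class of $D$ in $H^4(P,\QQ)$ is determined by its products with $H^2$ and $\zeta H$:
\begin{equation}\label{eq:classD}
[D]=\delta\,\zeta H+(s-u)\delta\,H^2 .
\end{equation}
Hence $[D]^2=2(s-u)\delta^2$. By the self-intersection formula, this number is the second Chern class of the normal bundle of $D$ in $P$. That bundle is an extension of $\oo_D(N)$ by $\oo_X(D)|_D$, so $[D]^2=ND^2$, the last product being taken on $X$.

By \eqref{eq:D} we have $AD^2=-t\nu$ and $HD^2=h(2g-2)-\nu$. Since $N=3A-(c-12+3t)H$, it follows that
$$ND^2=(c-12)\nu-\big(h(c-12)+3\big)(2g-2).$$
Now use $(1)$ and $(2)$, and divide by $-\delta$.

$(4)$ As $A$ is nef, the form $(\alpha,\beta)\mapsto A\alpha\beta$ on $N^1(X)$ has at most one positive eigenvalue, by the Hodge index theorem. It is positive on $A$. So the Gram determinant of $A,H,D$ is non negative. By \eqref{eq:A} this determinant is
$$\det\begin{pmatrix}A^3&A^2H&0\\ A^2H&AH^2&\nu\\ 0&\nu&-t\nu\end{pmatrix}
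=t\nu\big((u^2+k)(m^2+9k)-h\nu A^3\big).$$
We conclude because $\nu=(u^2+k)\delta/(2u)>0$.
\end{proof}

\begin{proposition}\label{prop:notnef}
We have $h=1$, and $(c,e,\delta,\nu,g)$ is either $(10,27,2,3,0)$ or $(10,28,8,14,3)$.
\end{proposition}

\begin{proof}
The labels $(1)$--$(4)$ refer to Proposition \ref{prop:relations}.

\smallskip
\emph{Step 1: we cannot have both $c\geq12$ and $u\geq3$.} If we did, Proposition \ref{prop:list} would give $k<u^2$; for $c=12,13$ note that $k\leq23/4$. Hence $0\leq s<u$, and $(3)$ forces $\gamma>0$. But the expression defining $\gamma$ is affine in $s$. Its values at $s=0$ and at $s=u$ are
$$-2u(4-t)+6-4t\qquad\mbox{and}\qquad-2(u-3)(u+1)-4t .$$
Both are negative, a contradiction. This step excludes $c\geq14$. It also excludes $h=1$ when $c=12$, and $h\leq2$ when $c=13$.

\smallskip
\emph{Step 2: the last three rows of the table in Paragraph \ref{say:table} do not occur.} In these rows $K^3\geq0$, so
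$$hA^3=\psi(t)/t>K^3+3K^2H+3tKH^2>0 .$$
We substitute this in $(4)$. For fixed $c$, the resulting bound on $\delta$ is weakest when $e$ is largest. For $c=11,12,13$ we get respectively
$$\delta<\frac{138+92t}{68+30t}<3,\qquad\delta<\frac{288+144t}{72+36t}=4,\qquad\delta<\frac{470+188t}{104+42t}<5 .$$
Put $U=2uh=(c-8)h+2$. By $(1)$ we have $4U\nu=(U^2+h^2\Delta)\,\delta/h$, so $U$ divides $h\delta\Delta$. Since $h$ divides $\delta$, only the following cases survive Step 1.
$$
\begin{array}{|c|c|c|c|c|}
\hline
c&h&\delta&\Delta&U\\ \hline
11&1&1,2&7&5\\
11&2&2&7&8\\
12&2&2&4,8,12,16&10\\
12&3&3&4,8,12,16&14\\
13&3&3&7,15,23&17\\
13&4&4&7,15,23&22\\ \hline
\end{array}
$$
In none of them does $U$ divide $h\delta\Delta$.

\smallskip
\emph{Step 3: the first six rows.} Since $A$ is nef, $\psi(1/h)\geq0$, that is $1/h\geq t_0$. This excludes $(8,18)$ and bounds $h$ in the other rows. In each remaining case $(3)$ determines $\delta$.
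$$
\renewcommand{\arraystretch}{1.1}
\begin{array}{|c|c|c|c|c|c|}
\hline
(c,e)&h&u&s&\gamma&\delta\\ \hline
(9,22)&1&3/2&4/3&7/3&12\\
(10,27)&1&2&3/2&-1&2\\
(10,27)&2&3/2&17/12&29/6&-12\\
(10,28)&1&2&7/4&1/2&8\\
(11,34)&1&5/2&2&-3&-4\\
(11,34)&2&2&31/16&57/16&44\\
(12,41)&1&3&7/3&-20/3&-15\\
(12,41)&2&5/2&9/4&0&0\\
(12,41)&3&7/3&47/21&52/21&39\\ \hline
\end{array}
$$
We need $\delta>0$ and $s\delta\in\ZZ$. This leaves $(9,22)$ and the two cases of the statement, for which $(1)$ and $(2)$ give $\nu$ and $g$.

In the case $(9,22)$ we have $N=3A$ on $P$. So $A$ is non negative on the curves of $P$ which are not contained in $X$. It is nef on $X$, hence nef on $P$. The classes $A$ and $H$ are nef and span $N^1(P)$, so $-K_P=2A+H$ is ample. By \cite{SW90}, a rank $2$ bundle on $\PP^3$ whose projectivization is Fano either splits or is a twist of a null correlation bundle. This is impossible, since $\Delta=7$.
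\end{proof}

\subsection{The Kodaira dimension}
We now complete the classification.

\begin{theorem}\label{thm:nonsplit}
If $\EE$ is indecomposable, then $K$ fails to be nef and big exactly for the five pairs $(c,e)$ in Theorem \ref{thm:main}. In these cases $X$ is as described there.
\end{theorem}

\begin{proof}
The pairs $(6,10)$, $(8,17)$ and $(10,26)$ were treated in Paragraph \ref{say:null}, so we exclude them. If $K$ is not nef, then $(c,e)$ is $(10,27)$ or $(10,28)$ by Proposition \ref{prop:notnef}. Conversely, for these two pairs $K^3<0$, so $K$ is not nef. If $K$ is nef, it fails to be big exactly when $K^3=0$. By Proposition \ref{prop:list} and Paragraph \ref{say:table}, this happens only for $(12,40)$.

It remains to describe $X$ in these three cases. For $c=10$, formulae \eqref{eq:products} and \eqref{eq:chern} give
$$\chi(\oo_X)=-\tfrac1{24}K\cdot c_2(X)=3k-7 .$$

\smallskip
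\emph{Type $(12,40)$.} Here $K$ is nef, $K^3=0$ and $K^2H=24$. So $\kappa(X)=2$ by the abundance theorem for threefolds \cite{Ka92}.

\smallskip
\emph{Type $(10,28)$.} We have $\varphi^*K_{X'}=K-D$, and
$$(K-D)AH=K^2H+KH^2-\nu=4+8-14<0 .$$
Since $A$ and $H$ are nef, no positive multiple of $K_{X'}$ is effective. Thus $\kappa(X)=-\infty$. As $\chi(\oo_X)=2$ and $h^1(\oo_X)=h^3(\oo_X)=0$, we get $h^2(\oo_X)=1$.

\smallskip
\emph{Type $(10,27)$.} The rational ruled surface $D$ has an ample divisor $H$ with $HF=1$ and $H^2=2$. So $D\simeq\PP^1\times\PP^1$, and $\zeta|_D\equiv3F-2H$ has bidegree $(1,-2)$. By \eqref{eq:taut}, the bundle $f^*\EE(-i)$ has no sections on $D$ for $i\geq5$. Since $\sigma$ does not vanish on $f(D)$, it follows that $H^0(\EE(-5))=0$. Therefore every member of $|\xi-4H|$ on $P$ is a prime divisor.

From $\chi(\oo_X)=-1$ and $h^1(\oo_X)=0$ we get $h^0(\EE(-4))=h^0(K)\geq2$. Let $Y_1$ and $Y_2$ be distinct members of $|\xi-4H|$. Both contain $D$, because $KF<0$. Their intersection is a Cohen--Macaulay surface of class
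$$(\zeta+H)^2=2\zeta H-H^2,$$
which is $[D]$ by \eqref{eq:classD}. Hence $Y_1\cap Y_2=D$ as schemes. It follows that $Y_i|_X=D+M_i$, where $M_1$ and $M_2$ are effective and disjoint. They are nonzero, since $M_iH^2=6$. So $\varphi^*K_{X'}=K-D$ is the pull back of $\oo_{\PP^1}(1)$ by a surjective morphism $X\to\PP^1$. Thus $X'$ is minimal and $\kappa(X)=1$.
\end{proof}

\begin{remark}
The proof shows that the pairs $(8,18)$, $(9,22)$, $(11,34)$ and $(12,41)$ do not occur at all, although they satisfy Proposition \ref{prop:gauss}. Indeed $K$ would be nef with $K^3<0$.
\end{remark}

\section{Examples of non split triple solids}\label{sec:examples}

We construct the five types of Theorem \ref{thm:nonsplit}. Together with Proposition \ref{prop:split}, this completes the proof of Theorem \ref{thm:main}.

\begin{say}\label{say:easy}{\bf Triple solids of types $(6,10)$, $(8,17)$ and $(12,40)$.}
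For $\EE=\NN(m)$ with $m=3,4$, the bundle
$$(S^3\EE)(-c)=S^3\big(\NN(1)\big)\otimes\oo(m-3)$$
is globally generated. So Lemma \ref{lem:existence} gives the first two types.

There is a globally generated rank $2$ bundle $\GG$ on $\PP^3$ with $c_1=4$ and $c_2=8$, namely a twist of a suitable instanton of charge $4$, see \cite{ChE12, ACM}. The bundle $\EE=\GG(4)$ has $(c,e)=(12,40)$, and $(S^3\EE)(-12)=S^3\GG$. Lemma \ref{lem:existence} applies again.
\end{say}

\begin{say}{\bf A triple solid of type $(10,27)$.}
Let $Q\subset\PP^3$ be a smooth quadric. Two binary cubics without common zeros give a surjection $\oo_{\PP^3}^{2}\to\oo_Q(0,3)$, whose kernel is locally free. The dual $\GG$ of the kernel has $c_1=2$ and $c_2=3$, and it fits in a sequence
$$0\to\oo_{\PP^3}^{2}\to\GG\to\oo_Q(2,-1)\to0 .$$
This sequence shows that $\GG(1)$ is globally generated. Put $\EE=\GG(4)$, so that $(c,e)=(10,27)$.

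The two sections of $\GG$ give sections $y_1,y_2$ of $\oo_P(\xi-4H)$. Their common zero scheme is the smooth surface $D=\PP(\oo_Q(2,-1))\simeq Q$. The system $|2(\xi-3H)|$ is base point free, and its class restricts to $\oo_Q(6,0)$ on $D$. Choose two general sections $\phi_1,\phi_2$ of this system, and set
$$X=\{y_1\phi_1+y_2\phi_2=0\}\in|3\xi-10H| .$$

Away from $D$, the divisor $X$ is smooth by Bertini's theorem. Along $D$ it is smooth because $dy_1,dy_2$ are independent there, while $\phi_1,\phi_2$ have no common zero on $D$.

Containing the fibre $\pi^{-1}(p)$ imposes on $(\phi_1,\phi_2)$ four linear conditions if $p\notin Q$, and three if $p\in Q$. So $X$ contains no fibre, and it is a triple solid by Lemma \ref{lem:existence}.
\end{say}

\begin{say}{\bf A triple solid of type $(10,28)$.}
We use Mukai's description of the Fano threefolds of genus $12$ by twisted cubics. Let $\HH$ be the smooth $12$-dimensional variety of the curves in $\PP^3$ defined by the maximal minors of a $3\times2$ matrix of linear forms. It is the quotient of an open set of such matrices by the free action of $(GL_2\times GL_3)/\CC^*$. The universal curve $\mathcal C\subset\HH\times\PP^3$ is the degeneracy locus of a map
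$$\Phi\colon\FF\boxtimes\oo(-1)\to\UU\boxtimes\oo ,$$
where $\FF$ and $\UU$ have ranks $2$ and $3$ and the same determinant. The fibre of $\UU$ at a curve is the net of quadrics containing it. We need the following two results.
\begin{itemize}
\item The bundle $\UU$ embeds $\HH$ in $\Gr(3,10)$, and the boundary $\overline\HH\setminus\HH$ has dimension $5$, see \cite{EPS87}.
\item Let $W$ be a general $7$-dimensional space of quadrics. Then $V=\overline\HH\cap\Gr(3,W)$ is a smooth Fano threefold of degree $22$, with Picard group generated by $L=\det\UU^\v$. It is the zero scheme of a section of $(\bigwedge^2\UU^\vee)^{\oplus3}$ on $\Gr(3,W)$. See \cite{Mu92, Sc01}.
\end{itemize}

Let $S\in|L|$ be a very general hyperplane section of $V$. It is a K3 surface, and $\Pic(S)=\ZZ L$ by the Noether--Lefschetz theorem. It is the zero scheme on $\overline\HH$ of a general section of the globally generated rank $10$ bundle $(\UU^\vee)^{\oplus3}\oplus L$. In particular $S\subset\HH$. Let $X\subset S\times\PP^3$ be the restriction of $\mathcal C$ to $S$.

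\smallskip
\emph{Smoothness.} Evaluating a matrix of linear forms at a point is a submersion. So $\mathcal C$ is smooth outside $\{\Phi=0\}$, and this locus has dimension $15-6=9$. By Bertini's theorem for the rank $10$ bundle above, $X$ misses $\{\Phi=0\}$ and is a smooth threefold. It is connected, because the fibres of $X\to S$ are.

\smallskip
\emph{Chern classes.} The two descriptions of $S$ give, in its Grothendieck group,
\begin{align*}
T_S&=7\,\UU^\vee-\End\UU-3\textstyle\bigwedge^2\UU^\vee-L,\\
T_S&=4\,\FF^\vee\otimes\UU-\End\FF-\End\UU+\oo_S-3\,\UU^\vee-L .
\end{align*}
Since $ch_2(T_S)=-24$ and $L^2=22$, these yield
$$2c_2(\UU)-44=-24,\qquad 22-8c_2(\FF)+c_2(\UU)=-24 .$$
So $c_2(\UU)=10$ and $c_2(\FF)=7$ on $S$.

\smallskip
\emph{Finiteness.} The fibre of $X\to\PP^3$ over $p$ is the degeneracy scheme of $\Phi_p\colon\FF\to\UU$ on $S$. It is also the zero scheme of the section of $\UU^\vee$ given by evaluation at $p$.

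If this fibre were the whole of $S$, then $\Phi_p$ would have rank one everywhere. Then $\FF$ would be an extension of two line bundles, and $22$ would divide $c_2(\FF)$.

If the fibre contained a curve, then $\UU^\vee\otimes L^{-1}=\bigwedge^2\UU$ would have a nonzero section on $S$. Such a section is a constant bivector of $W$, and it is decomposable because $\UU$ has rank $3$. Then $\UU$ would have a trivial subbundle of rank $2$, so that $c_2(\UU)=0$.

Thus $X\to\PP^3$ is finite. By Porteous' formula its degree is $c_2(\UU)-c_2(\FF)=3$.

\smallskip
\emph{The type.} The general fibre of $X\to S$ is a smooth twisted cubic. So $\kappa(X)=-\infty$, and $h^2(\oo_X)\geq h^2(\oo_S)=1$. A split triple solid has $h^2(\oo_X)=0$, and so does a rational one. By Theorem \ref{thm:nonsplit}, the type of $X$ is $(6,10)$ or $(10,28)$. A K3 surface is not uniruled. So in type $(6,10)$ the only rational curve through a very general point is a fibre of the scroll, which has degree $1$. Therefore $X$ has type $(10,28)$.
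\end{say}

\begin{say}{\bf Triple solids which are scrolls over a surface.}
We finally prove Theorem \ref{thm:scrolls}. Let $X$ be as in that statement. By \cite[Section 3]{LN23}, the class $H$ has degree $1$ on the fibres. So $K+2H$ is the pull back of a divisor on the base, and $(K+2H)^3=0$. Moreover $\kappa(X)=-\infty$.

We go through the eight types of Theorem \ref{thm:main} with $\kappa(X)=-\infty$, using \eqref{eq:A} with $u=m-2$. For the split types $(2,3)$ and $(3,3)$, the number $(K+2H)^3$ equals $4$ and $12$. For the non split types $(8,17)$ and $(10,28)$, it equals $50$ and $120$. The cubic threefold has Picard number $1$.

In the split type $(2,2)$ the Picard number is $2$ by the Lefschetz theorem, so the base would have Picard number $1$. But $K+2H$ is the class of a fibre of $X\to\PP^1$. It is nonzero and has square zero, so it cannot come from such a base.

The types which remain are the split type $(1,1)$, where $X\simeq\PP^1\times\PP^2$, and the type $(6,10)$. The latter is described in Paragraph \ref{say:null}, and it exists by Paragraph \ref{say:easy}. \qed
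\end{say}

\begin{thebibliography}{EPS87}

\bibitem[ACM]{ACM} C. Anghel, I. Coand\u a, N. Manolache, \emph{Four generated $4$-instantons}, preprint (2016).

\bibitem[CE96]{CE96} G. Casnati, T. Ekedahl, \emph{Covers of algebraic varieties I. A general structure theorem, covers of degree $3$, $4$ and Enriques surfaces}, J. Algebraic Geom. \textbf{5} (1996), 439--460.

\bibitem[ChE12]{ChE12} L. Chiodera, Ph. Ellia, \emph{Rank two globally generated vector bundles with $c_1\leq5$}, Rend. Istit. Mat. Univ. Trieste \textbf{44} (2012), 413--422.

\bibitem[CM25]{CM25} C. Ciliberto, R. Miranda, \emph{Non-cycle triple planes with branch curve of degree at most $10$}, arXiv:2512.07965.

\bibitem[EP89]{EP89} G. Ellingsrud, C. Peskine, \emph{Sur les surfaces lisses de $\PP_4$}, Invent. Math. \textbf{95} (1989), 1--11.

\bibitem[EPS87]{EPS87} G. Ellingsrud, R. Piene, S. A. Str{\o}mme, \emph{On the variety of nets of quadrics defining twisted cubics}, in: Space curves, Lecture Notes in Math. \textbf{1266}, Springer, 1987, 84--96.

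\bibitem[FPV19]{FPV19} D. Faenzi, F. Polizzi, J. Vall\`es, \emph{Triple planes with $p_g=q=0$}, Trans. Amer. Math. Soc. \textbf{371} (2019), 589--639.

\bibitem[Fu88]{Fu88} T. Fujita, \emph{Triple covers by smooth manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{35} (1988), 169--175.

\bibitem[Fu90]{Fu90} T. Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. \textbf{155}, Cambridge Univ. Press, 1990.

\bibitem[Ha78]{Ha78} R. Hartshorne, \emph{Stable vector bundles of rank $2$ on $\PP^3$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem[Ka92]{Ka92} Y. Kawamata, \emph{Abundance theorem for minimal threefolds}, Invent. Math. \textbf{108} (1992), 229--246.

\bibitem[LN23]{LN23} A. Lanteri, C. Novelli, \emph{Triple solids and scrolls}, arXiv:2310.13987.

\bibitem[La80]{La80} R. Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective space}, Math. Ann. \textbf{249} (1980), 153--162.

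\bibitem[Mi85]{Mi85} R. Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. \textbf{107} (1985), 1123--1158.

\bibitem[Mo82]{Mo82} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[Mu92]{Mu92} S. Mukai, \emph{Fano $3$-folds}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179}, Cambridge Univ. Press, 1992, 255--263.

\bibitem[OSS80]{OSS80} C. Okonek, M. Schneider, H. Spindler, \emph{Vector bundles on complex projective spaces}, Progr. Math. \textbf{3}, Birkh\"auser, 1980.

\bibitem[Sc01]{Sc01} F.-O. Schreyer, \emph{Geometry and algebra of prime Fano $3$-folds of genus $12$}, Compositio Math. \textbf{127} (2001), 297--319.

\bibitem[SW90]{SW90} M. Szurek, J. A. Wi\'sniewski, \emph{Fano bundles over $\PP^3$ and $Q_3$}, Pacific J. Math. \textbf{141} (1990), 197--208.

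\end{thebibliography}

\end{document}
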